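\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\renewcommand{\d}{\mathrm d}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
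\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Cartan's problem for arbitrary structure groups]{Complete Solutions to Cartan's Realization Problem for Arbitrary Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact connected structure group $G$, Fernandes and Struchiner proved that a leaf of a Cartan realization problem is covered by a complete solution exactly when its $G$-monodromy is discrete. We find all closed subgroups $G\subset\GL(n,\Rr)$ for which this criterion is valid. The identity component must be compact, or a compact group extended by dilations, or diagonal with $n=2$. For every other group there is a second obstruction, and we classify the complete solutions for all $G$. We also show that without completeness there is no obstruction to covering a leaf, and we extend the theory to real-analytic problems with infinitely many invariants. As an application, every germ of an analytic Lorentzian surface has a universal Hausdorff analytic continuation.
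\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper determines the structure groups for which monodromy alone decides whether a Cartan realization problem has complete solutions, and it describes the complete solutions for every structure group. The existing global theory, due to Fernandes and Struchiner \cite{FS}, is written for a compact connected group and finitely many invariants. Many geometric problems fall outside this setting. Ricci-type symplectic connections, Lorentzian metrics and Weyl structures have non-compact groups, and a typical differential equation on the curvature leaves infinitely many invariants.

We begin by recalling the problem, in the formulation of \cite{Bryant,FS}.

\begin{problem}[{\bf Cartan's Realization Problem}]
The {\bf Cartan data} are a closed subgroup $G\subset\GL(n,\Rr)$, a $G$-manifold $X$ with infinitesimal action $\psi$, and equivariant maps
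\[ c:X\to\Hom(\wedge^2\Rr^n,\Rr^n),\quad R:X\to\Hom(\wedge^2\Rr^n,\gg),\quad F:X\times\Rr^n\to TX, \]
where $F$ is a vector bundle map. A {\bf solution} is a $G$-structure $P\to M$ over an effective orbifold, with tautological form $\theta$, a connection $\omega$ and an equivariant map $h:P\to X$, such that
\begin{equation}\label{eq:structure}
\left\{\begin{array}{l}
\d\theta=c(h)(\theta\wedge\theta)-\omega\wedge\theta,\\
\d\omega=R(h)(\theta\wedge\theta)-\omega\wedge\omega,\\
\d h=F(h,\theta)+\psi(h,\omega).
\end{array}\right.
\end{equation}
\end{problem}

The link with Lie algebroids was found by Bryant \cite[Appendix]{Bryant}. If solutions exist through every point of $X$, then $A=X\times(\Rr^n\oplus\gg)$ is a Lie algebroid. Its anchor is $\rho(u,\alpha)=F(u)+\psi(\alpha)$, and the bracket of constant sections is
\[ [(u,\alpha),(v,\beta)]=(\alpha v-\beta u-c(u,v),\,[\alpha,\beta]-R(u,v)). \]
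Throughout, we assume that these formulas define a Lie algebroid. A {\bf $G$-leaf} is a set $L=L_0G$, where $L_0$ is a leaf of $A$. A solution {\bf covers} $L$ if $h(P)=L$. It is {\bf complete} if $A$-paths lift to $P$ (Definition \ref{def:complete}).

Let $x\in L_0$. If $A|_{L_0}$ is integrable, let $\Sigma_x$ be the isotropy group at $x$ of its source 1-connected integration. Integrating the inclusion $L_0\rtimes\gg\to A$ gives a homomorphism $\pi_1(G)\to\Sigma_x$. Its image $\cN^G_x$ is the extended {\bf $G$-monodromy group} of \cite{FS}. Consider the condition
\begin{itemize}
\item[(M)] $A|_{L_0}$ is integrable and $\cN_x^G$ is discrete in $\Sigma_x$.
\end{itemize}
The central result of \cite{FS} (Theorems 0.5 and 5.12; we use the numbering of the arXiv version) states that, \emph{for $G$ compact and connected, $L$ is covered by a complete solution if and only if {\rm(M)} holds}. For non-compact groups it is suggested there that properness assumptions be added to the definitions. We ask when these assumptions are needed.

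To isolate the issue, we call {\bf equivariant realization} a $G$-manifold $P$ with $(\theta,\omega,h)$ that has all the properties of a solution except, possibly, properness of the action. Our first result adapts the canonical $G$-integration of \cite{FS} to an arbitrary group.

\begin{theorem}\label{thm:complete}
Let $G\subset\GL(n,\Rr)$ be any closed subgroup and let $L$ be a $G$-leaf.
\begin{enumerate}[(i)]
\item Condition {\rm(M)} holds if and only if there is a 1-connected complete equivariant realization $P_L$ with image $L$. It is then unique, and $h:P_L\to L$ is a principal bundle for its symmetry group $K$.
\item A complete solution covers $L$ if and only if {\rm(M)} holds and
\begin{itemize}
\item[(P)] $G$ acts properly on $P_L$.
\end{itemize}
\item In that case the connected complete solutions covering $L$ are the orbifolds $\Delta\backslash M_L$, where $M_L=P_L/G$ and $\Delta\subset K$ is a discrete subgroup acting properly on $M_L$. Two of them are isomorphic if and only if the subgroups are conjugate.
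\end{enumerate}
\end{theorem}

Our main theorem gives the exact range of groups for which (P) is automatic. We write $G^0$ for the identity component of $G$.

\begin{theorem}\label{thm:main}
For a closed subgroup $G\subset\GL(n,\Rr)$ the following are equivalent.
\begin{enumerate}[(a)]
\item For all Cartan data with group $G$, a $G$-leaf is covered by a complete solution if and only if it satisfies {\rm(M)}.
\item One of the following holds:
\begin{enumerate}[(1)]
\item $G^0$ is compact;
\item $G^0=G_1\exp(\Rr D)$, where $G_1$ is a compact subgroup and all eigenvalues of $D$ have positive real part;
\item $n=2$ and $G^0$ is conjugate to a group of diagonal matrices.
\end{enumerate}
\end{enumerate}
For every other $G$ there are Cartan data with $A\simeq TX$, so that {\rm(M)} holds trivially, which have no complete solution.
\end{theorem}

For instance, the monodromy criterion holds for Weyl structures in all dimensions and for Lorentzian surfaces. It fails for $\SL(n,\Rr)$ with $n\ge2$, for the symplectic groups, and for the indefinite orthogonal groups in dimension at least $3$.

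Both obstructions come from completeness alone. Once that is dropped, global solutions always exist.

\begin{theorem}\label{thm:cover}
Let $n\ge2$ and let $G$ be arbitrary. Every $G$-leaf is covered by a solution whose base is a simply connected manifold.
\end{theorem}

Next we remove the assumption that $X$ is finite dimensional. Problems of infinite type are left for future work in \cite[\S1.5]{FS}. Their formal and local theory was developed by Fernandes and Smilde \cite{FSm}, who propose to study global solutions by combining analytic continuation with finite dimensional integration; see also \cite{Smilde}. The next theorem does this for the generalized Cartan data of Definition \ref{def:general}.

\begin{theorem}\label{thm:infinite}
For generalized Cartan data, the union of the images of the real-analytic solutions splits into disjoint finite dimensional $G$-manifolds $L$. Each $L$ is the only $G$-leaf of ordinary Cartan data, whose solutions are exactly the analytic solutions with image in $L$. Hence Theorems \ref{thm:complete} and \ref{thm:cover} apply to each $L$, and {\rm(P)} is automatic for the groups in Theorem \ref{thm:main}(b).
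\end{theorem}

Here is a consequence whose statement does not involve algebroids.

\begin{corol}\label{cor:lorentz}
Every germ of a real-analytic Lorentzian surface is contained in a simply connected Hausdorff analytic Lorentzian surface $\widehat M$ with the following property. For any simply connected analytic Lorentzian surface containing the germ, the identity of the germ extends to an isometric immersion into $\widehat M$. The surface $\widehat M$ is unique up to isometry.
\end{corol}

For surfaces with a complete Killing field, universal extensions were constructed by Bavard and Mounoud \cite{BM}. The corollary assumes no symmetry.

The failure of (P) is familiar in examples. The Misner and Taub--NUT spacetimes have non-Hausdorff extensions \cite{Hajicek}, and they suggested the construction in Section \ref{sec:periodic}. Cahen and Schwachh\"ofer \cite{CS} point out that their models of special symplectic connections need not be Hausdorff. In Section \ref{sec:dilation} we use a contracting sequence to force a curvature to vanish, an idea known from the Ferrand--Obata theorem and its extensions \cite{Frances}. Section \ref{sec:diagonal} rests on a theorem of Novikov. Section \ref{sec:infinite} uses the classical rigidity of analytic connections \cite{Nomizu} and is close in spirit to the classifying algebroid of \cite{FS2}.

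Three things are not claimed. For the groups outside Theorem \ref{thm:main}(b) we give no infinitesimal test for (P). The counterexamples that we build for all these groups are smooth, and we do not know for which of them analytic ones exist. Finally, we do not treat non-analytic solutions of problems of infinite type.

\section{Prelude: an example}\label{sec:prelude}

We first show how properness can fail in a classical problem with polynomial data. Let $m\geq2$ and $G=\Sp(2m,\Rr)$. A symplectic connection is of {\bf Ricci type} if the Ricci-flat component of its curvature vanishes. We recall the following facts from \cite[\S\S3--5]{CGS}.

View $G$ as the subgroup of $\Sp(\Rr^{2m+2},\Omega)$ fixing two vectors $e_\pm$ with $\Omega(e_+,e_-)=1$. For a connection of Ricci type, the Ricci tensor and its first two derivatives form an equivariant map $h$ from the symplectic frame bundle to
\[ X=\{\xi\in\mathfrak{sp}(2m+2,\Rr):\xi e_+=e_-\}. \]
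It satisfies equations of the form \eqref{eq:structure}. The last one reads $\d h=[h,\alpha]$ for a certain 1-form $\alpha$, so each leaf lies in an adjoint orbit. For $a\in\mathfrak{sp}(2m+2,\Rr)$ put
\[ Q_a=\{v:\Omega(v,av)=1\},\qquad \widehat P_a=\{C\in\Sp(2m+2,\Rr):C^{-1}aC\in X\}. \]
The map $C\mapsto Ce_+$ makes $\widehat P_a$ a principal $G$-bundle over $Q_a$. The local quotients of $Q_a$ by the flow $e^{ta}$ carry connections of Ricci type. Their frame bundles are the local quotients of $\widehat P_a$, and $h=C^{-1}aC$. The whole construction is invariant under the centralizer of $a$.

Now write $\Rr^{2m+2}=\Cc^m\oplus\Rr^2$, take $a(z,x,y)=(iz,x,-y)$, and normalize $\Omega$ so that
\[ Q_a=\{|z|^2+xy=1\}\simeq\Ss^{2m}\times\Rr. \]
The subgroup $\exp(\Rr a)$ is closed, so $P_a=\exp(\Rr a)\backslash\widehat P_a$ is a Hausdorff manifold, and it is an equivariant realization. Suppose that $Ce_+=(z,0,0)$. Then $e^{2\pi a}$ fixes $Ce_\pm$, so $e^{2\pi a}C=Cg$ for an element $g\in G$ having $e^{2\pi}$ as an eigenvalue. Thus the stabilizer of $[C]\in P_a$ is not compact, and the action is not proper. We return to this example in Section \ref{sec:examples}.

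\section{Framed $G$-manifolds and realizations}

{\bf Convention.} Manifolds are Hausdorff and second countable. The group $G$ is an arbitrary closed subgroup of $\GL(n,\Rr)$ and acts on manifolds on the right. We put $V=\Rr^n\oplus\gg$, with $g(u,\alpha)=(gu,\Ad_g\alpha)$.

\subsection{Framed $G$-manifolds}

\begin{definition}
A {\bf framed $G$-manifold} is a non-empty $G$-manifold $P$ with a coframe $\eta=(\theta,\omega):TP\to V$ such that $g^*\eta=g^{-1}\eta$ for $g\in G$ and $\eta(\alpha_P)=(0,\alpha)$ for $\alpha\in\gg$. It is {\bf 1-connected} if an orbit map $G\to P$ is bijective on $\pi_0$ and surjective on $\pi_1$.
\end{definition}

The last condition says that the Borel construction $P\times_GEG$ is connected and simply connected. The action is locally free. It is also effective, because $g^*\theta=\theta$ forces $g=1$. So if it is proper, then $P$ is a $G$-structure with connection over the effective orbifold $P/G$, and ``1-connected'' has its orbifold meaning.

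For $v\in V$ let $\sigma(v)$ be the vector field with $\eta(\sigma(v))=v$, and let $\Phi^v$ be its time-one flow, where defined. Equivariance gives
\begin{equation}\label{eq:flow}
\Phi^v(pg)=\Phi^{gv}(p)\,g .
\end{equation}
The forms $\d\theta+\omega\wedge\theta$ and $\d\omega+\omega\wedge\omega$ are horizontal and equivariant. They define the torsion and curvature functions on $P$.

We shall use the formula
\begin{equation}\label{eq:gauge}
\theta=g^{-1}\theta_0,\qquad \omega=\Ad_{g^{-1}}\omega_0+g^{-1}\d g
\end{equation}
in two ways. First, a coframe $\theta_0$ and a $\gg$-valued 1-form $\omega_0$ on an $n$-manifold $S$ make $S\times G$ a framed $G$-manifold. If $S\subset P$ is transverse to the orbits and $(\theta_0,\omega_0)=\eta|_S$, the action map $S\times G\to P$ preserves the coframes.

Second, let $H\subset G$ be a closed subgroup and let $(Q,\theta_0,\omega_0)$ be a framed $H$-manifold. Then \eqref{eq:gauge} descends to the {\bf induced} framed $G$-manifold $Q\times_HG$. It is 1-connected if and only if $Q$ is, and $G$ acts properly on it if and only if $H$ acts properly on $Q$. Every 1-connected framed $G$-manifold is induced from any one of its components, with $H=G^0$.

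\subsection{Realizations}

A {\bf realization} of $A$ is a non-empty manifold $P$ with a coframe $\eta$ and a map $h:P\to X$ satisfying \eqref{eq:structure}. No group action is required. Equivalently, $\sigma(v)$ is $h$-related to $\rho(v)$ and
\begin{equation}\label{eq:bracket}
[\sigma(v),\sigma(w)]_p=\sigma([v,w]_{h(p)})_p\qquad (v,w\in V).
\end{equation}
So $h$ maps each component of $P$ submersively into a leaf. A realization is {\bf equivariant} if $P$ is a framed $G$-manifold and $h$ is equivariant. The solutions are the equivariant realizations with proper action.

A {\bf morphism} of realizations is a map preserving $\eta$ and $h$. It is a local diffeomorphism commuting with the flows $\Phi^v$, so on a connected manifold it is determined by its value at one point. Morphisms of equivariant realizations are also required to be equivariant.

\begin{definition}\label{def:complete}
A realization is {\bf complete} if the following holds for all $p\in P$ and all smooth $a:[0,1]\to V$. Whenever the integral curve of $\rho(a(t))$ starting at $h(p)$ exists on $[0,1]$, so does the integral curve of $\sigma(a(t))$ starting at $p$.
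\end{definition}

Each component of a complete realization maps onto a leaf. The definition agrees with that of \cite[\S6.2]{FS}, since every $A$-path extends to a compactly supported time-dependent section of $A$.

\begin{lemma}\label{lem:graph}
Let $P,Q$ be realizations and let $p\in P$, $q\in Q$ satisfy $h(p)=h(q)$.
\begin{enumerate}[(i)]
\item There is a morphism from a neighborhood of $p$ to $Q$ sending $p$ to $q$.
\item If $Q$ is complete and $P$ is connected and simply connected, there is a unique morphism $P\to Q$ sending $p$ to $q$.
\item If $P$ and $Q$ are equivariant, $Q$ is complete and $P$ is 1-connected, there is a unique equivariant morphism $P\to Q$ sending $p$ to $q$.
\item If $P$ is complete, every morphism $P\to Q$ is a covering of a union of components of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is Cartan's method of the graph. Let $P_0$ and $Q_0$ be the components of $p$ and $q$, and let $L_0$ be the leaf into which they map. By \eqref{eq:bracket}, the vector fields $(\sigma(v),\sigma(v))$ span an involutive distribution on $P_0\times_{L_0}Q_0$. Its leaf $\Lambda$ through $(p,q)$ projects to both factors by local diffeomorphisms. This gives (i).

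A smooth path $\gamma$ in $P_0$ is an integral curve of $\sigma(a(t))$, where $a=\eta(\dot\gamma)$. If $Q$ is complete, $\gamma$ therefore lifts to $\Lambda$ with any initial point. So $\Lambda\to P_0$ is a covering, which gives (ii). The same lifting argument gives (iv).

In (iii), $\Lambda$ is invariant under the diagonal action of $G^0$. Hence the image of $\pi_1(\Lambda)$ in $\pi_1(P_0)$ contains the image of $\pi_1(G)$, which is everything. So $\Lambda$ is the graph of a $G^0$-equivariant morphism, and this extends uniquely to $P=P_0\times_{G^0}G$.
\end{proof}

\begin{lemma}\label{lem:principal}
Let $Q$ be a connected realization which maps onto a leaf $L_0$. Suppose that its automorphism group $K$ is transitive on the fibers of $h$. Then $Q$ is complete, $Q\to L_0$ is a principal $K$-bundle, and $A|_{L_0}$ is integrable.
\end{lemma}

\begin{proof}
The group $K$ acts freely. It is closed in the isometry group of the metric for which $\eta$ is orthonormal. By the Myers--Steenrod theorem it is a Lie group acting properly, so $Q\to L_0$ is a principal bundle. The coframe identifies the Atiyah algebroid $TQ/K$ with $A|_{L_0}$, which is therefore integrable. An invariant vector field on a principal bundle has integral curves for as long as its projection does, so $Q$ is complete.
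\end{proof}

\section{Solutions to Cartan's Realization Problem}

We use the theorem of Crainic and Fernandes \cite{CF} in the following form. A transitive Lie algebroid over a connected manifold $U$ is integrable if and only if its monodromy homomorphism has discrete image. This homomorphism maps $\pi_2(U,x)$ to the simply connected Lie group of $\ker\rho_x$. If $U$ is open in a leaf and $A|_U$ is integrable, then a source fiber of an integration, with the Maurer--Cartan form and the target map, is a realization \cite[\S3.6]{FS}.

\subsection{Local solutions}

\begin{prop}\label{prop:local}
Every $x\in X$ is in the image of a solution $S\times G$, where $S$ is a ball. If $P,Q$ are solutions over manifolds and $h(p)=h(q)$, then $p$ and $q$ have isomorphic invariant neighborhoods.
\end{prop}

\begin{proof}
The restriction of $A$ to a ball around $x$ in its leaf is integrable. So there is a realization $(Q,\eta_0,h_0)$ with $x=h_0(q)$. Choose an $n$-ball $S\subset Q$ through $q$ on which $\theta_0$ is a coframe. Equip $S\times G$ with \eqref{eq:gauge} and with $h(s,g)=h_0(s)g$. In each of the equations \eqref{eq:structure}, the difference of the two sides is a horizontal equivariant form whose pullback to $S\times\{1\}$ vanishes. Hence it is zero.

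For the second claim, restrict the morphism of Lemma \ref{lem:graph}(i) to a small transversal through $p$ and extend it equivariantly.
\end{proof}

\subsection{Solutions covering a leaf}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Choose local solutions $S_i\times G$, for $i\ge1$, whose images cover $L$; repetitions are allowed. Join two distinct indices by an edge if the corresponding images meet. The images are open and invariant and $L/G$ is connected, so this graph is connected. Choose an infinite walk $i_1,i_2,\dots$ that visits every vertex at least twice, and let $M_j$ be a copy of $S_{i_j}$.

By Proposition \ref{prop:local} there is an isomorphism of solutions $f_j$ from an open subset of $M_j$ to an open subset of $M_{j+1}$. Choose a closed $(n-1)$-disk $B_j$ in the domain of $f_j$ and put $B_j'=f_j(B_j)$. Disks are nowhere dense. So we can choose them inductively in such a way that, for each $i$, all the disks in copies of $S_i$ are pairwise disjoint as subsets of $S_i$.

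Delete $\partial B_j$ and $\partial B_j'$, and cut along the interiors of the two disks. Use $f_j$ to attach each side of $B_j$ to the opposite side of $B_j'$, as with slits in a Riemann surface. Doing this for all $j$ gives a Hausdorff manifold $M$. It is connected, because for $n\ge 2$ the disks do not separate $M_j$. The solutions glue, since $f_j$ is an isomorphism near $B_j$. Every point of $S_i$ is off the disks in at least one copy, so $M$ covers $L$. Finally, pass to the universal cover of $M$.
\end{proof}

\subsection{Complete solutions}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Fix $x\in L$ and let $L_0$ be the leaf through $x$.

\emph{Construction of $P_L$.} Suppose that $A|_{L_0}$ is integrable. Let $\widetilde P$ be the source fiber at $x$ of its source 1-connected integration. This is a simply connected complete realization, and a principal bundle for its automorphism group $\Sigma_x$.

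For $\alpha\in\gg$ the vector field $\sigma(\alpha)$ is complete, because $\psi(\alpha)$ is. By Palais' theorem these fields integrate to an action of the universal cover of $G^0$, which commutes with $\Sigma_x$. The map $h$ is equivariant. So is $\eta$, because $[\sigma(\alpha),\sigma(v)]=\sigma(\alpha\cdot v)$. Therefore $\pi_1(G)$ acts by automorphisms of the realization, that is, through a homomorphism to the center of $\Sigma_x$. The image of this homomorphism is $\cN_x^G$.

If (M) holds, then $P_0=\widetilde P/\cN^G_x$ is a manifold on which $G^0$ acts, and $\pi_1(G)\to\pi_1(P_0)=\cN^G_x$ is onto. Put $P_L=P_0\times_{G^0}G$ and $h[p,g]=h(p)g$. This is a 1-connected complete equivariant realization with image $L$.

By Lemma \ref{lem:graph}(iii), $P_L$ is unique, and its symmetry group $K$ is simply transitive on the fibers of $h$. The subgroup of $K$ preserving $P_0$ is the automorphism group of the realization $P_0$. It has countable index and preserves every component. So Lemma \ref{lem:principal} shows that $K$ is a Lie group and that $P_L\to L$ is a principal $K$-bundle.

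\emph{Necessity of {\rm(M)}.} Let $Q$ be any complete equivariant realization with image $L$. Let $\widetilde Q$ be the universal cover of a component of $Q$ over $L_0$. By Lemma \ref{lem:graph}(ii), its automorphisms are transitive on the fibers of $h$. By Lemma \ref{lem:principal}, $A|_{L_0}$ is integrable, and by Lemma \ref{lem:graph}(ii) again, $\widetilde Q\simeq\widetilde P$. Since $G^0$ itself acts on $Q$, the group $\cN_x^G$ consists of deck transformations of $\widetilde Q\to Q$. Hence it is discrete. This proves (i).

\emph{Classification.} Let $Q$ be a complete equivariant realization with image $L$ such that $Q/G$ is connected. Lemma \ref{lem:graph}(iii) and (iv) give a surjective equivariant covering $\phi:P_L\to Q$. By uniqueness in Lemma \ref{lem:graph}(iii), the group $\Delta=\{k\in K:\phi\circ k=\phi\}$ is simply transitive on the fibers of $\phi$. So $\Delta$ is discrete and $Q=\Delta\backslash P_L$. Conversely, every discrete $\Delta\subset K$ gives such a $Q$. An isomorphism between two quotients lifts to an element of $K$, which conjugates the subgroups.

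Finally, $G$ acts properly on $\Delta\backslash P_L$ if and only if $\Delta\times G$ acts properly on $P_L$. This means that (P) holds and that $\Delta$ acts properly on $P_L/G$. Parts (ii) and (iii) follow.
\end{proof}

\begin{remark}
If $G$ acts properly on $L$, then it acts properly on every equivariant realization over $L$. In this case (P) holds and every discrete subgroup of $K$ gives a solution.
\end{remark}

\section{Groups for which properness is automatic}

An action on $P$ fails to be proper exactly when there are sequences
\begin{equation}\label{eq:nonproper}
p_k\to p,\qquad q_k=p_kg_k\to q,
\end{equation}
such that $(g_k)$ has no convergent subsequence in $G$.

\subsection{Dilations}\label{sec:dilation}

\begin{prop}\label{prop:dilation}
Let $G$ be connected and let $P$ be a 1-connected framed $G$-manifold. There are no sequences \eqref{eq:nonproper} for which the matrices $g_k$ tend to $0$. In particular, the action is proper if $G$ is as in Theorem \ref{thm:main}(b)(2).
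\end{prop}

\begin{proof}
Suppose that there are such sequences. Let $Z\subset P$ be the set of all limits of sequences $p_k'g_k'$ with $p_k'\to p$ and $g_k'\to0$. It contains $q$, it is $G$-invariant, and it is closed by a diagonal argument.

Let $z=\lim p_k'g_k'$ be a point of $Z$ and let $u\in\Rr^n$ be small. By \eqref{eq:flow},
\[ \Phi^u(z)=\lim\Phi^{g_k'u}(p_k')\,g_k',\qquad\text{and}\qquad \Phi^{g_k'u}(p_k')\to p. \]
So $\Phi^u(z)\in Z$. The points $\Phi^u(z)g$ fill a neighborhood of $z$. Hence $Z$ is open, and $Z=P$.

The trace $\kappa$ of the curvature satisfies $\kappa(p'g)(u,v)=\kappa(p')(gu,gv)$. Therefore
\[ \kappa(z)(u,v)=\lim\kappa(p_k')(g_k'u,g_k'v)=0\qquad\text{for all }z\in P. \]
Taking the trace of the second structure equation, we see that $\tr\omega$ is closed. Its pullback by an orbit map is $\d\log\det$, and $\pi_1(G)\to\pi_1(P)$ is onto. So $\tr\omega=\d f$ for a function $f$ with $f(p'g)=f(p')+\log\det g$. But then $\log\det g_k=f(q_k)-f(p_k)$ converges, which contradicts $g_k\to0$.

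For a group as in (b)(2), a sequence with no convergent subsequence has a subsequence along which $g_k\to0$ or $g_k^{-1}\to0$. In the second case, exchange the roles of $p_k$ and $q_k$.
\end{proof}

\subsection{Diagonal groups in dimension two}\label{sec:diagonal}

A {\bf vanishing cycle} of a foliation is a smooth family of leafwise loops $\gamma_t$, $0\le t\le1$, such that $\gamma_t$ is null-homotopic in its leaf for $t>0$ but not for $t=0$. We use the following theorem of Novikov \cite[\S6]{Novikov}; see also \cite{Haefliger}.

\smallskip
\emph{If a smooth cooriented foliation of codimension one has no vanishing cycle, then no closed transversal is null-homotopic, and the fundamental group of each leaf injects into that of the manifold.}
\smallskip

This is often quoted for closed manifolds. Its proof takes place on one compact disk in general position and does not use compactness of the manifold.

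\begin{prop}\label{prop:diagonal}
Let $n=2$ and let $G$ be a closed connected group of diagonal matrices. Then $G$ acts properly on every 1-connected framed $G$-manifold $P$.
\end{prop}

\begin{proof}
The group $G$ is contractible, so $P$ is simply connected. Write $\omega=\mathrm{diag}(\omega_1,\omega_2)$. Modulo multiples of $\theta^1\wedge\theta^2$ we have $\d\theta^i=-\omega_i\wedge\theta^i$ and $\d\omega=0$. So the equation $\theta^i=0$ defines a cooriented foliation $\cF_i$, and its leaves are $G$-invariant.

\emph{Step 1: the leaves.} Let $\Lambda$ be a leaf of $\cF_2$; the case of $\cF_1$ is symmetric. The form $\omega$ is closed on $\Lambda$. On the universal cover we can write $\omega=\d\log b$ for an equivariant map $b=\mathrm{diag}(b_1,b_2):\widetilde\Lambda\to G$. Hence $\widetilde\Lambda\simeq I\times G$, where $I=b^{-1}(1)$ is an interval transverse to $\cF_1$. The form $b_1\theta^1$ is closed and has a $G$-invariant primitive $u$, which is strictly monotone on $I$. Thus $(u,b):\widetilde\Lambda\to\Rr\times G$ is injective.

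It follows that a loop $\gamma:[0,1]\to\Lambda$ is null-homotopic in $\Lambda$ if and only if
\[ \int_\gamma\omega=0\qquad\text{and}\qquad\int_0^1\exp\Big(\int_0^t\gamma^*\omega_1\Big)\,\gamma^*\theta^1=0 . \]
These conditions are preserved under limits, so there is no vanishing cycle. By Novikov's theorem, both foliations have simply connected leaves and no closed transversals. In particular no transverse arc joins two points of one leaf, since such an arc could be closed up to a transversal.

\emph{Step 2: properness.} Suppose that we have sequences \eqref{eq:nonproper}. Choose compact squares $S$ and $S'$ transverse to the orbits and centered at $p$ and $q$, with coordinates such that $\cF_i$ is given by $x^i=\mathrm{const}$. After discarding finitely many terms and multiplying by elements of $G$ that tend to $1$, we may assume that $p_k\in S$ and $q_k\in S'$.

Fix $k$. Let $r\in S$ have coordinates $(x^1(p_k),x^2(p_1))$, and let $r'\in S'$ have coordinates $(x^1(q_k),x^2(q_1))$. Then $p_1,q_1,r,r'$ lie on one leaf $\Lambda_2$ of $\cF_2$, and $p_k,q_k,r,r'$ lie on one leaf $\Lambda_1$ of $\cF_1$. We have $\Lambda_2\simeq I\times G$. If $r$ and $r'$ were in different orbits, an arc of $I$ would be a transversal to $\cF_1$ joining two points of $\Lambda_1$. So $r'=rg$ for some $g\in G$.

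Since $\omega$ is exact on $\Lambda_2$ and on $\Lambda_1$,
\[ \log g-\log g_1=\int_{q_1}^{r'}\omega-\int_{p_1}^{r}\omega,\qquad \log g-\log g_k=\int_{q_k}^{r'}\omega-\int_{p_k}^{r}\omega . \]
The integrals are taken along coordinate segments in $S$ and $S'$, so they are bounded independently of $k$. Hence $\log g_k$ is bounded, a contradiction.
\end{proof}

\section{Groups for which properness fails}

In the next two subsections, $D$ is a matrix for which $H=\exp(\Rr D)$ is unbounded. Then $H$ is a closed subgroup of $\GL(n,\Rr)$ isomorphic to $\Rr$. We construct simply connected framed $H$-manifolds on which the action is not proper.

\subsection{A nilpotent Jordan block}

\begin{prop}\label{prop:jordan}
Suppose that $D$ has a Jordan block of size at least $2$ with eigenvalue $0$. Then $H$ acts non-properly on some simply connected framed $H$-manifold.
\end{prop}

\begin{proof}
Choose independent linear forms $y,z$ with $z\circ D=0$ and $y\circ D=z$. Choose a vector $v_0$ with $z(v_0)=1$ and $y(v_0)=0$. For $k\ge1$ put
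\[ s_k=2^{-k},\qquad t_k=(-1)^k2^{k+4},\qquad I_k=[\tfrac34s_k,\tfrac54s_k]. \]
The intervals $I_k$ are disjoint. Choose smooth maps $\tau:(0,\infty)\to\Rr$ and $b:(0,\infty)\to\ker z$ such that
\[ \tau=t_k,\qquad b=s_k(v_0-e^{t_kD}v_0)\qquad\text{on }I_k . \]
Put $\delta(s)=s\tau(s)+y(b(s))$. On $I_k$ we have $\delta(s)=t_k(s-s_k)$. This equals $\pm4$ at the endpoints, with the same sign at the two ends of each gap between consecutive intervals. Since $y(b)$ can be prescribed freely off the intervals, we may assume that $|\delta|\ge3$ outside $\bigcup I_k$.

Let $W=\{z>0\}$ and $U=\{|y|<1\}$. Define a diffeomorphism of $W$ by
\[ \Psi(v)=e^{\tau(z)D}v+b(z),\qquad z=z(v). \]
It satisfies $z\circ\Psi=z$, $\ y\circ\Psi=y+\delta(z)$ and $\Psi(s_kv_0)=s_kv_0$. With $u=\Psi(v)$ we have
\[ e^{\tau(z)D}\d v=\d u-w\,\d z,\qquad w(u)=\tau'(z)D(u-b(z))+b'(z)\in\ker z . \]
Let $\beta$ be a smooth function equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. On $W$ define $\chi(u)=\beta(y(u)-\delta(z))$ and
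\[ \theta_0=\d u-\chi\,w\,\d z,\qquad\omega_0=-\chi\,\tau'(z)D\,\d z . \]
The form $\theta_0$ is a coframe, because $z(w)=0$. At a point of $U\cap W$, either $z\in\bigcup I_k$, so that $w=0$ and $\tau'=0$, or $|\delta(z)|\geq3$, so that $\chi=0$. Hence $(\theta_0,\omega_0)$ extends to $U\cup W$ as the flat structure $(\d u,0)$ on $U$.

Let $P_1=(U\cup W)\times H$ with this structure, and let $P_2=U\times H$ with the flat one. Since $\chi=1$ on $\Psi(U\cap W)$, formula \eqref{eq:gauge} shows that
\[ P_2\supset(U\cap W)\times H\longrightarrow P_1,\qquad (v,g)\mapsto(\Psi(v),e^{\tau(z)D}g), \]
is an equivariant open embedding that preserves the coframes. Glue $P_2$ to $P_1$ by this map, and call the result $P$. By van Kampen's theorem, $P$ is simply connected.

To see that $P$ is Hausdorff, we check that the graph of the gluing map is closed. If it is not, there is a sequence $(v_j,g_j)$ converging in $P_2$, with $z(v_j)\to0$, whose image converges in $P_1$. Both limits lie over $U$, so $|\delta(z(v_j))|<2$ for large $j$. Thus $z(v_j)\in I_{k_j}$ with $k_j\to\infty$. But $g_j$ and $e^{t_{k_j}D}g_j$ cannot both converge in $H$.

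Finally, the points $p_k=(s_kv_0,1)\in P_2$ converge to $(0,1)\in P_2$. The points $p_ke^{-t_kD}$ are identified with $(s_kv_0,1)\in P_1$, and these converge to $(0,1)\in P_1$. So the action is not proper.
\end{proof}

\subsection{Periodic orbits}\label{sec:periodic}

Let $\Ss^1=\Rr/\Zz$. We make $\Rr^n\times\Ss^1$ a framed $H$-manifold by setting
\[ (v,s)\,e^{tD}=(e^{-tD}v,s+t),\qquad\theta=\d v+Dv\,\d s,\qquad\omega=D\,\d s . \]
The circle $\{0\}\times\Ss^1$ is a periodic orbit. We shall make it null-homotopic by attaching a handle in a region where the action is proper.

Let $S\subset\Rr^n$ be a hypersurface such that $(v,t)\mapsto e^{tD}v$ is a diffeomorphism from $S\times\Rr$ onto an open set $W$. Let $C\times(-2,2)\subset S$ be a collar of a compact connected hypersurface $C$ of $S$. For $I\subset(-2,2)$ let $O_I\subset W$ be the union of the flow lines through $C\times I$. The set
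\[ U=\Rr^n\setminus\big(\,\overline{O_{[-1,1]}}\setminus O_{(-2,0)}\big) \]
is open and invariant under the flow, and $U\cap W=W\setminus O_{[0,1]}$.

\begin{lemma}\label{lem:handle}
Let $n\ge3$, and suppose that $0$ and $O_{(-1,0)}$ lie in the same component of $U$. If $n=3$, suppose also that $C\times(-2,2)$ is an unknotted and untwisted band in $\Rr^3$, and that $C\times\{-\frac12\}$ is null-homotopic in $U$. Then there is a simply connected framed $H$-manifold with a periodic orbit.
\end{lemma}

\begin{proof}
The submanifold $S\times\Ss^1$ is a global section for the action on $W\times\Ss^1$. It contains $Y\times[-1,1]$, where $Y=C\times\Ss^1$, and $\theta$ restricts to a coframe there. Let $\ell=\{\mathrm{pt}\}\times\Ss^1\subset Y$. Attach a 2-handle to $Y\times\{1\}$ along a framed simple closed curve $\gamma$. The only obstruction to extending the coframe over the handle lies in $\pi_1(\SO(n))=\Zz/2$. We choose the handle so that it vanishes.

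If $n\ge4$, take $\gamma=\ell$. Since $\pi_1(\SO(n-2))\to\pi_1(\SO(n))$ is onto, the obstruction vanishes for a suitable framing of $\ell$.

If $n=3$, then $Y$ is a torus and the framing of $\gamma$ is determined. By a theorem of Johnson \cite{Johnson}, the obstruction $q(\gamma)$ depends only on the class of $\gamma$ in $H_1(Y;\Zz/2)$, and
\[ q(\gamma+\gamma')=q(\gamma)+q(\gamma')+\gamma\cdot\gamma' . \]
Let $\mu=C\times\{0\}\subset Y$. The map $(v,s)\mapsto e^{sD}v$ embeds a neighborhood of $\mu\times[-1,1]$ in $\Rr^3$, and it takes $\theta$ to a coframe homotopic to the constant one. By the hypothesis on the band, this embedding extends over a handle attached along $\mu$. So $q(\mu)=0$ and $q(\ell+\mu)=q(\ell)+1$. We take for $\gamma$ whichever of $\ell$ and $\ell+\mu$ has $q=0$.

Let $N$ be the interior of the union of $Y\times[-1,1]$ and the handle. Extend $\theta$ to a coframe on $N$ and $\omega$ to a 1-form on $N$, without changing them on $Y\times(-1,0]$. Glue the framed $H$-manifolds $U\times\Ss^1$ and $N\times H$ along
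\[ O_{(-1,0)}\times\Ss^1\simeq Y\times(-1,0)\times H . \]
The result $P$ is Hausdorff. Indeed, suppose that a sequence in the overlap converges in $N\times H$ to a point outside the overlap. Then its collar coordinate tends to $0$. A limit in $U\times\Ss^1$ would lie over $U\cap\overline{O_{[-1,1]}}=O_{[-1,0)}$, where the collar coordinate is continuous and negative. So there is no such limit.

The curve $\gamma\times\{-\frac12\}$ is null-homotopic in $N$. If $n=3$, the curve $\mu\times\{-\frac12\}$ is null-homotopic in $U\times\Ss^1$. In every case, $\ell\times\{-\frac12\}$ is therefore null-homotopic in $P$. A path in $U$ from $0$ to $C\times\{-\frac12\}$ gives a free homotopy from the periodic orbit $\{0\}\times\Ss^1$ to this loop. The action and the coframe lift to the universal cover of the component of $P$ containing the orbit, and there the orbit is still periodic.
\end{proof}

\begin{prop}\label{prop:bad}
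Let $n\geq3$. Suppose that the spectrum of $D$ is contained in neither of the half-planes $\re\lambda>0$ and $\re\lambda<0$. Then $H$ acts non-properly on some simply connected framed $H$-manifold.
\end{prop}

\begin{proof}
A periodic orbit has stabilizer $\Zz$, so it suffices to apply Lemma \ref{lem:handle} or Proposition \ref{prop:jordan}.

\emph{The case $n\ge4$.} Since $H$ is unbounded, there is a non-zero complex linear form $\xi$ with $\xi\circ D=\lambda\xi$ such that either $\re\lambda\ne0$, or $\xi'\circ D=\lambda\xi'+\xi$ for some $\xi'$. On $W=\{\xi\ne0\}$ put $\tau=\log|\xi|/\re\lambda$ in the first case, and $\tau=\re(\xi'/\xi)$ in the second. Then $\tau(e^{tD}v)=\tau(v)+t$, so we can take $S=\tau^{-1}(0)$.

By hypothesis there are eigenforms $\xi_\pm$ of $D$ whose eigenvalues satisfy $\pm\re\lambda_\pm\ge0$. Choose a closed ball $B\subset S$, with center $v_0$, on which neither $\xi_+$ nor $\xi_-$ vanishes. We have $|\xi_\pm(e^{tD}v)|\ge|\xi_\pm(v)|$ for $\pm t\ge0$. So the flow lines through $B$ avoid a neighborhood of $0$.

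Let $C\times(-2,2)\subset B$ be a spherical shell around $v_0$, with the collar coordinate increasing inwards. Then $0\in U$. Apart from its initial point, the segment from $0$ to $v_0$ lies in $W$. It starts outside the flow lines through $B$, so it crosses $O_{\{-1/2\}}$. Up to the first crossing it stays in $U$. So Lemma \ref{lem:handle} applies.

\emph{The case $n=3$.} By Proposition \ref{prop:jordan}, we may assume that the eigenvalue $0$, if present, is semisimple. Then all eigenvalues on the imaginary axis are semisimple, so some eigenvalue is off the axis. After replacing $D$ by $-D$ if necessary, we get an invariant splitting $\Rr^3=E\oplus E'$ into non-zero subspaces with the following properties. The eigenvalues on $E$ have positive real part, and $e^{tD}|_{E'}$ is bounded for $t\ge0$. In particular there is $\varepsilon>0$ such that $|e^{tD}y|\ge\varepsilon|y|$ for $y\in E'$ and $t\le0$.

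Choose a Euclidean norm on $E$ that has positive derivative along the flow off $0$. Denote unit spheres by $\Ss(\cdot)$, and take
\[ W=(E\setminus0)\times E',\qquad S=\Ss(E)\times E'. \]
Let $C$ be a component of $\Ss(E)\times\Ss(E')$, which is a circle, and use the collar $((x,y),r)\mapsto(x,(3+r)y)$. This band is a planar annulus or a cylinder, so it is unknotted and untwisted.

Along a flow line through the collar, the $E$-component has norm at least $1$ for $t\ge0$, and the $E'$-component has norm at least $\varepsilon$ for $t\le0$. So $0\in U$, and hence $U$ contains the set
\[ (E\times\{0\})\cup(\Ss(E)\times\{|y|<3\}). \]
This set is contractible and contains both $0$ and $C\times\{-\frac12\}$. So Lemma \ref{lem:handle} applies again.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (b). Let $L$ satisfy (M). Then $P_L$ is induced from a 1-connected framed $G^0$-manifold. The action of $G^0$ on it is proper: this is trivial in case (1), it is Proposition \ref{prop:dilation} in case (2), and it is Proposition \ref{prop:diagonal} in case (3). So (P) holds, and (a) follows from Theorem \ref{thm:complete}.

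Now assume that (b) fails, so that $n\ge2$. The group $G_1=G^0\cap\SL(n,\Rr)$ is connected, because $G^0/G_1$ is trivial or isomorphic to $\Rr$.

Let $n\ge3$. If $G_1$ is not compact, then by the Cartan--Malcev--Iwasawa theorem it contains an unbounded one-parameter subgroup $\exp(\Rr D)$, and $\tr D=0$. If $G_1$ is compact, then $G^0=G_1\exp(\Rr D)$ with $\tr D>0$. Since (2) fails, some eigenvalue of $D$ has non-positive real part. In both cases Proposition \ref{prop:bad} applies to $D$.

Let $n=2$. We claim that $\gg$ contains a non-zero nilpotent matrix $D$, to which Proposition \ref{prop:jordan} applies. Otherwise the ideal $\gg_1=\gg\cap\mathfrak{sl}(2,\Rr)$ has dimension at most $1$.
\begin{itemize}
\item If $\gg_1$ is spanned by an elliptic element, then $\gg$ lies in its normalizer $\Cc$, and (1) or (2) holds.
\item If $\gg_1$ is spanned by a hyperbolic element, its normalizer is diagonalizable, and (3) holds.
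\item If $\gg_1=0$ and $\gg\neq0$, then $\gg=\Rr D$ with $\tr D>0$. Either $D$ is diagonalizable over $\Rr$ and (3) holds, or both eigenvalues have real part $\frac12\tr D$ and (2) holds.
\end{itemize}
Each case contradicts the failure of (b), which proves the claim.

Thus, for all $n$, there are a closed subgroup $H\subset G$ and a simply connected framed $H$-manifold $Q$ with non-proper action. The induced framed $G$-manifold $X=Q\times_HG$ is 1-connected, and $G$ does not act properly on it. Define Cartan data on $X$ by taking for $c$ and $R$ its torsion and curvature, and $F(u)=\sigma(u)$. Then $A\simeq TX$ and the only $G$-leaf is $L=X$. The identity map makes $X$ a 1-connected complete equivariant realization. So (M) holds, $P_L=X$, and (P) fails. By Theorem \ref{thm:complete} there is no complete solution.
\end{proof}

\section{Problems of infinite type}\label{sec:infinite}

The following definition needs no smooth structure on the space of invariants.

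\begin{definition}\label{def:general}
{\bf Generalized Cartan data} consist of:
\begin{itemize}
\item a set $X$ with a $G$-action;
\item a vector space $\cA$ of real functions on $X$ that separates points;
\item linear operators $\cD_v:\cA\to\cA$, depending linearly on $v\in V$;
\item equivariant maps $c$ and $R$ on $X$, as before, with components in $\cA$.
\end{itemize}
An {\bf analytic solution} is a real-analytic $G$-structure with connection $P$, together with an equivariant map $h:P\to X$. We require that the torsion and curvature be $c\circ h$ and $R\circ h$, and that for all $f\in\cA$ and $v\in V$ the function $f\circ h$ be analytic and satisfy
\[ \sigma(v)(f\circ h)=(\cD_vf)\circ h . \]
\end{definition}

\begin{example}
Consider Bryant's problem of surfaces with $|\nabla K|=1$, in the notation of \cite[\S1.5]{FS}. Here $X$ is the set of sequences $(K,\phi,J_1,J_2,\dots)$, and $\cA$ consists of the polynomials in $K$, $\cos\phi$, $\sin\phi$ and the $J_k$. The prolonged structure equations define the operators $\cD_v$.
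\end{example}

\begin{example}\label{ex:jets}
Let $X=\prod_{k\ge0}\Hom((\Rr^n)^{\otimes k}\otimes\wedge^2\Rr^n,V)$, and let $\cA$ consist of the linear functions of finitely many factors. For $u\in\Rr^n$ let $\cD_u$ be the shift of the sequence followed by contraction with $u$. For $\alpha\in\gg$ let $\cD_\alpha$ be given by the linear action. Then \emph{every} analytic $G$-structure with connection is a solution, with $h$ the sequence of covariant derivatives of its torsion and curvature.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
\emph{Step 1: a point of $X$ determines a germ.} Let $P,P'$ be analytic solutions with $h(p)=h'(p')$. Choose a ball around $0$ in $V$ on which $e(v)=\Phi^v(p)$ and $e'(v)=\Phi^v(p')$ are both open embeddings. For $f\in\cA$, the analytic functions $f(h(e(tv)))$ and $f(h'(e'(tv)))$ of $t$ have the same derivatives at $0$, namely $(\cD_v^kf)(h(p))$. Hence $h\circ e=h'\circ e'$ on the whole ball.

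For $w\in V$, the function $\zeta(t)=(e^*\eta)_{tv}(tw)$ solves the linear equation
\[ \dot\zeta=w+\d\eta(\sigma(v),\sigma(\zeta))|_{e(tv)},\qquad\zeta(0)=0 . \]
Its coefficients depend only on $h\circ e$. So $e'\circ e^{-1}$ preserves the coframes and the maps to $X$.

\emph{Step 2: constant rank.} Let $\mathfrak k_p\subset T_pP$ be the common kernel of the differentials $\d(f\circ h)$, for $f\in\cA$. For $\xi\in\mathfrak k_p$, the function $t\mapsto\d(f\circ h\circ\Phi^{tv})(\xi)$ is analytic. Its $k$-th derivative at $0$ is $\d((\cD_v^kf)\circ h)(\xi)=0$, so it vanishes identically. Thus the flows $\Phi^v$ preserve $\mathfrak k$, and $\dim\mathfrak k_p$ is locally constant.

\emph{Step 3: the manifolds $L$.} Near $p$, choose $f_1,\dots,f_r\in\cA$ such that the $\d(f_i\circ h)$ form a basis of the annihilator of $\mathfrak k$. Complete the functions $f_i\circ h$ to coordinates on a cube. Every $f\circ h$ then depends only on the first $r$ coordinates. Since $\cA$ separates points, $h$ factors through an injection of an $r$-cube into $X$.

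By Step 1 these injections are compatible analytic charts on the union of the images of all analytic solutions. The resulting topology is Hausdorff, because the functions in $\cA$ are continuous. Every map $h$ is an analytic submersion. So the $G$-action is analytic, and the fields $\sigma(v)$ descend to vector fields $\rho(v)$ with $\rho(v)f=\cD_vf$.

The fields $\rho(v)$ span the tangent spaces, so an inner product on $V$ induces a Riemannian metric. Hence each connected component is metrizable and second countable. Let $L$ be the union of the $G$-translates of one component; there are only countably many of them. The maps $c$, $R$ and $F=\rho|_{\Rr^n}$ are ordinary Cartan data on $L$, with solutions through every point and with surjective anchor.

An analytic solution with image in $L$ is a solution for these data. Conversely, by Lemma \ref{lem:graph}(i), a smooth solution for these data is locally isomorphic to analytic ones. The transition maps commute with the flows $\Phi^v$, so they are analytic. Hence the solution is analytic in the sense of Definition \ref{def:general}.
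\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Ricci-type symplectic connections}

Let $P_a$ be as in Section \ref{sec:prelude}. The quadric $Q_a$ is simply connected and $\widehat P_a\to P_a$ is a principal $\Rr$-bundle, so $P_a$ is 1-connected. Its image is the intersection of $X$ with the adjoint orbit of $a$. The image lies in one leaf, because $P_a$ is connected, and that leaf lies in the adjoint orbit. So the image is a leaf $L$.

The centralizer of $a$ is transitive on the fibers of $h$. By Lemma \ref{lem:principal}, $P_a$ is complete, and so $P_a=P_L$. We conclude that $L$ satisfies (M) but not (P). \emph{In each dimension $2m\geq4$, the problem of Ricci-type connections has a leaf with discrete $G$-monodromy that is covered by no complete solution.}

\subsection{Lorentzian surfaces}

\begin{prop}\label{prop:lorentz}
For all Cartan data with $G=\OO(1,1)$, every $G$-leaf $L$ satisfies {\rm(M)} and {\rm(P)}, and $M_L$ is a simply connected manifold.
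\end{prop}

\begin{proof}
Since $\pi_1(G)$ is trivial, (M) says that $A|_{L_0}$ is integrable. The rank of $A$ is $3$. The monodromy is trivial if $\dim L_0\le1$, and also if $\dim L_0=3$, since then $\ker\rho=0$. If $\dim L_0=2$, it is the image of the cyclic group $\pi_2(L_0)$ in $\Rr$, so it is discrete. Thus (M) holds. Condition (P) holds by Proposition \ref{prop:diagonal}. Finally $M_L=P_0/G^0$, and the proper action of $G^0\simeq\Rr$ is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lorentz}]
Apply Theorem \ref{thm:infinite} to Example \ref{ex:jets} with $G=\OO(1,1)$. Let $L$ be the leaf containing the image of the germ, taken with its Levi-Civita connection, and put $\widehat M=M_L$. By Propositions \ref{prop:lorentz} and \ref{prop:local}, this is a simply connected analytic Lorentzian surface containing the germ.

The frame bundle of any other such surface is a 1-connected solution with image in $L$. Lemma \ref{lem:graph}(iii) gives the required immersion. If two surfaces have the stated property, the immersions between them are mutually inverse, because both compositions are the identity on the germ.
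\end{proof}

\subsection{Two remarks on the compact case}

The results above also correct two statements in the arXiv version of \cite{FS}. Neither statement is used in this paper.

\begin{remark}
In the problem of extremal K\"ahler surfaces there are spherical leaves on which (M) fails. It is stated in \cite[\S9.4]{FS} that no connected solution contains the germs at both poles of such a leaf. By Theorem \ref{thm:cover} there is such a solution, although it cannot be complete. More generally, for $n\geq 2$ the integrability hypothesis in the converse part of \cite[Theorem 7.3]{FS} can be dropped.
\end{remark}

\begin{remark}
Theorem 0.3 of \cite{FS} asserts that $A$ is $G$-integrable near each $G$-orbit in a leaf, and local existence is deduced from it there. This assertion fails for the locally homogeneous spaces of Kowalski \cite{Kowalski}. Let $X$ be a point and let $A=\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\Rr$. Put $E=\frac12\mathrm{diag}(i,-i)$, and embed $\gg=\Rr^2$ in $A$ by
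\[ (s,t)\mapsto(sE,\,tE,\,s+\sqrt2\,t). \]
The subspace $E^\perp\oplus E^\perp\oplus\Rr\simeq\Rr^5$ is an invariant complement. The adjoint action on it generates the torus $G=\Rr^2/(2\pi\Zz)^2\subset\SO(5)$, so we have Cartan data. The $G$-monodromy group is
\[ \{((-1)^a,(-1)^b,2\pi(a+\sqrt2\,b)):a,b\in\Zz\}\subset\mathrm{SU}(2)\times\mathrm{SU}(2)\times\Rr, \]
and it is not discrete. Local existence itself remains true, for every $G$, by Proposition \ref{prop:local}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
C.~Bavard and P.~Mounoud.
\newblock Extensions maximales et classification des tores lorentziens munis d'un champ de Killing.
\newblock arXiv:1510.01253.

\bibitem{Bryant}
R.~L. Bryant.
\newblock Bochner-K\"ahler metrics.
\newblock {\em J. Amer. Math. Soc.}, 14:623--715, 2001.

\bibitem{CGS}
M.~Cahen, S.~Gutt, and L.~Schwachh\"ofer.
\newblock Construction of Ricci-type connections by reduction and induction.
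\newblock arXiv:math/0310375.

\bibitem{CS}
M.~Cahen and L.~J. Schwachh\"ofer.
\newblock Special symplectic connections.
\newblock {\em J. Differential Geom.}, 83:229--271, 2009.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes.
\newblock Integrability of Lie brackets.
\newblock {\em Ann. of Math.}, 157:575--620, 2003.

\bibitem{FSm}
R.~L. Fernandes and W.~Smilde.
\newblock Relative algebroids and Cartan realization problems.
\newblock arXiv:2503.19233.

\bibitem{FS}
R.~L. Fernandes and I.~Struchiner.
\newblock The global solutions to a Cartan's realization problem.
\newblock {\em Mem. Amer. Math. Soc.}, 306(1548), 2025. arXiv:1907.13614.

\bibitem{FS2}
R.~L. Fernandes and I.~Struchiner.
\newblock The classifying Lie algebroid of a geometric structure II: $G$-structures with connection.
\newblock {\em S\~ao Paulo J. Math. Sci.}, 15:524--570, 2021.

\bibitem{Frances}
C.~Frances.
\newblock Sur le groupe d'automorphismes des g\'eom\'etries paraboliques de rang 1.
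\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 40:741--764, 2007.

\bibitem{Haefliger}
A.~Haefliger.
\newblock Travaux de Novikov sur les feuilletages.
\newblock {\em S\'eminaire Bourbaki}, exp.~339, 1967/68.

\bibitem{Hajicek}
P.~H\'aj\'\i\v{c}ek.
\newblock Causality in non-Hausdorff space-times.
\newblock {\em Comm. Math. Phys.}, 21:75--84, 1971.

\bibitem{Johnson}
D.~Johnson.
\newblock Spin structures and quadratic forms on surfaces.
\newblock {\em J. London Math. Soc.}, 22:365--373, 1980.

\bibitem{Kowalski}
O.~Kowalski.
\newblock Counter-example to the ``second Singer's theorem''.
\newblock {\em Ann. Global Anal. Geom.}, 8:211--214, 1990.

\bibitem{Nomizu}
K.~Nomizu.
\newblock On local and global existence of Killing vector fields.
\newblock {\em Ann. of Math.}, 72:105--120, 1960.

\bibitem{Novikov}
S.~P. Novikov.
\newblock Topology of foliations.
\newblock {\em Trans. Moscow Math. Soc.}, 14:268--304, 1965.

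\bibitem{Smilde}
W.~Smilde.
\newblock Notes on relative algebroids.
\newblock arXiv:2510.21987.

\end{thebibliography}

\end{document}
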